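\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\KON}{\mathsf{K}}
\newcommand{\UON}{\mathsf{U}}
\newcommand{\sep}{\,|\,}

\title{Hilbert bases and Markov bases of\\ supermodular functions and imsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the integer points of the \emph{supermodular cone} and of its dual, the cone of \emph{structural imsets}, which is used to describe conditional independence among $n$ variables. We determine, up to a constant factor in the exponent, how their minimal generating sets grow with $n$.

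The Hilbert basis of the supermodular cone has $2^{\Theta(4^n)}$ elements. Equivalently, this is the number of integer polymatroids on $n$ elements that are not sums of smaller ones; almost none of them lies on an extreme ray. The Hilbert basis of the cone of structural imsets has $2^{\Theta(2^n)}$ elements. A minimal generating set of the toric ideal of elementary imsets has $2^{\Theta(4^n)}$ binomials, and their largest degree is $2^{\Theta(2^n)}$.

All lower bounds come from one construction, which turns a linear computation of length proportional to $2^n$ into a face of the imset cone.
\end{abstract}

\section{Introduction}\label{sec.intro}

This paper is motivated by the description of \emph{conditional independence} (CI) structures by integer vectors \cite{Stu05}. An elementary CI statement is encoded by an \emph{elementary imset}, and a CI structure by a \emph{structural imset}, that is, by an integer point of the cone generated by the elementary imsets. The dual cone consists of supermodular set functions. Its integer points are, in other languages, integer polymatroids \cite{Edm70} and lattice generalized permutohedra \cite{Pos09}.

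Three finite generating sets govern integer computations with these objects: the \emph{Hilbert basis} of either cone, and a \emph{Markov basis}, which generates the integer relations among elementary imsets. Studen\'y asked for the Hilbert basis of the imset cone and, in particular, whether it consists of the elementary imsets only \cite[Chapter~9]{Stu05}. Hemmecke, Morton, Shiu, Sturmfels and Wienand \cite{HMSSW08} showed that there are further elements for five variables. They also studied the toric ideal of elementary imsets, whose binomial generating sets are the Markov bases and whose quadrics express the semi-graphoid axioms. The Hilbert basis for five variables was then computed in \cite{BHIKS11}; further results on the toric ideal are in \cite{KSTT12}.

On the supermodular side, attention has gone mainly to the extreme rays, a topic which goes back to Edmonds \cite{Edm70}. Loho, Padrol and Poullot \cite{LPP25} constructed $2^{2^{n-2}}$ of them, and upper bounds on their number and on the size of their generators are in \cite{HY23}. Every extreme ray carries an element of the Hilbert basis. As far as we know, this was the only source of lower bounds for that basis, and the rate of growth was not known for any of the three generating sets.

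Our aim is to find these rates. The Hilbert basis of the supermodular cone and a smallest Markov basis both have $2^{\Theta(4^n)}$ elements. The Hilbert basis of the imset cone is much smaller, of size $2^{\Theta(2^n)}$, and the degree needed in a Markov basis is also $2^{\Theta(2^n)}$. The upper bounds follow from classical estimates; the work lies in matching them. Two of the tools are well known: Lawrence liftings \cite[Chapter~7]{Stu96}, and the encoding of large coefficients by repeated doubling, which was applied to Markov bases of contingency tables by De Loera and Onn \cite{DO06}. Our contribution is to realize such structures as \emph{faces} of the imset cone while losing only a constant fraction of its dimension.
\smallskip

The text is organized in the following way. Notation is fixed in \S\,\ref{sec.notation}, and the upper bounds are derived in \S\,\ref{sec.upper}. In \S\,\ref{sec.programs} we assign a set of elementary triplets to any linear program of a simple kind, and in \S\,\ref{sec.faces} we show that this set is a face and describe its lattice. The particular program we need is analyzed in \S\,\ref{sec.doubling}.

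The main results follow. Supermodular functions are treated in \S\,\ref{sec.supermod}, together with consequences for polymatroids and for Bayesian network learning. Structural imsets are treated in \S\,\ref{sec.structural} and Markov bases in \S\,\ref{sec.markov}. Small examples are in \S\,\ref{sec.examples}. An auxiliary lemma on the Gray code is proved in the appendix (\S\,\ref{sec.gray}).

\section{Basic concepts and notation}\label{sec.notation}

Let $N$ be a set of $n\geq 3$ variables and $\Pow(N)$ its power set. Unions are written by juxtaposition, so that $ijK$ means $\{i,j\}\cup K$. The symbol $\delta_S\in\R^{\Pow(N)}$ denotes the unit vector of $S\subseteq N$. Logarithms are binary.

An \emph{elementary triplet} $e=(i,j\sep K)$ consists of an unordered pair of distinct $i,j\in N$ and of a set $K\subseteq N\setminus\{i,j\}$. Its \emph{elementary imset} is
$$
u_e:=\delta_{ijK}+\delta_K-\delta_{iK}-\delta_{jK},
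$$
and for a set function $m\in\R^{\Pow(N)}$ we put $\Delta m(e):=\langle m,u_e\rangle$. Let $\El(N)$ be the set of all elementary triplets, and put
$$
E:=|\El(N)|=\binom n2 2^{n-2},\qquad d:=2^n-n-1 .
$$

A set function $m$ is \emph{supermodular} if $\Delta m(e)\geq0$ for all $e$, \emph{modular} if $\Delta m(e)=0$ for all $e$, and \emph{standardized} if $m(S)=0$ for $|S|\leq1$. Every integer set function can be standardized by subtracting an integer modular one, which does not change $\Delta m$. The standardized supermodular functions form a pointed cone $\KON\subseteq\R^d$.

The \emph{imset cone} $\UON$ is the cone generated by the vectors $u_e$. Its integer points are called \emph{structural imsets}; those that are sums of elementary imsets are called \emph{combinatorial}. Every $u\in\UON$ is orthogonal to the modular functions. Hence it is determined by its $d$ entries $u(S)$ with $|S|\geq2$. The function $S\mapsto\binom{|S|}2$ has scalar product $1$ with every $u_e$, so $\UON$ is pointed.

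\begin{definition}[Hilbert basis]
A non-zero integer vector in a pointed rational polyhedral cone is \emph{irreducible} if it is not the sum of two non-zero integer vectors in the cone. The irreducible vectors form the \emph{Hilbert basis} of the cone. We denote its cardinality by $\kappa_n$ for $\KON$ and by $\sigma_n$ for $\UON$.
\end{definition}

The Hilbert basis is finite, and every integer vector in the cone is a sum of its elements \cite[Theorem~16.4]{Sch86}.

\begin{definition}[Markov basis]
For $\alpha\in\R^{\El(N)}$ put $A\alpha:=\sum_e\alpha(e)\,u_e$. The \emph{fibre} of an imset $u$ is the set of non-negative integer vectors $\alpha$ with $A\alpha=u$. A \emph{move} is an integer vector $z$ with $Az=0$. A \emph{Markov basis} is a set of moves such that any two elements of a fibre are joined by a path within the fibre whose steps are these moves or their negatives.
\end{definition}

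All elements of a fibre have the same sum of entries, called the \emph{degree} of the fibre. The degree of a move $z$ is the degree of the fibre containing its positive part $z^+$ and its negative part $z^-$. We write $\mu_n$ for the least cardinality of a Markov basis, and $g_n$ for the least $g$ such that the moves of degree at most $g$ form a Markov basis. By \cite{DS98}, these are the minimal number of generators of the toric ideal of $A$ and the largest degree of a minimal generator.

\section{Elementary facts and the upper bounds}\label{sec.upper}

The arguments in this section are standard; compare \cite[Chapter~16]{Sch86}, \cite[Chapter~4]{Stu96} and, for the use of Hadamard's inequality on $\KON$, \cite{HY23}.

\begin{lemma}\label{lem.carath}
Let a pointed cone of dimension at most $k$ be generated by finitely many non-zero integer vectors. Then every irreducible vector is a combination of at most $k$ of the generators with coefficients in $[0,1]$.
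\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, $k$ generators with non-negative coefficients suffice. If some coefficient exceeded $1$, subtracting that generator would leave a non-zero integer vector in the cone.
\end{proof}

\begin{lemma}\label{lem.upper}
With $D:=E\,(d+1)\,2^d$ one has
$$
\kappa_n\leq(d\,2^d+1)^d,\qquad \sigma_n\leq2^{6d},\qquad g_n\leq D,\qquad \mu_n\leq E\,(2D+1)^d .
$$
\end{lemma}

\begin{proof}
Every $u_e$ has Euclidean norm $2$. By Hadamard's inequality, every minor of $A$ of order $k$ is at most $2^k$ in absolute value.

An extreme ray of $\KON$ is determined by $d-1$ independent equations $\Delta m(e)=0$. By Cramer's rule it has an integer generator with entries bounded by $2^{d-1}$. By Lemma~\ref{lem.carath}, the $d$ entries of an irreducible function are at most $d\,2^{d-1}$ in absolute value. This bounds $\kappa_n$.

By Lemma~\ref{lem.carath}, an irreducible structural imset has $\ell_1$-norm at most $4d$, and it is determined by $d$ of its entries. There are at most $2^d\binom{5d}{d}\leq2^{6d}$ such integer vectors.

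Next, intersect $\ker A$ with a closed orthant. An extreme ray of this cone is supported on a minimal dependent set of columns of $A$. Hence it has an integer generator with at most $d+1$ non-zero entries, each bounded by $2^d$. By Lemma~\ref{lem.carath}, the irreducible vectors of the cone have degree at most $D$. If $\alpha$ and $\alpha'$ lie in one fibre, write $\alpha'-\alpha$ as a sum of irreducible vectors of its orthant. Adding them to $\alpha$ one by one, we stay in the fibre. Thus $g_n\leq D$.

Finally, fix a total order on $\El(N)$. Split every fibre of degree between $1$ and $D$ into at most $E$ classes, according to the first triplet in the support. Choose one element in each class, and take the differences between one chosen element and the others as moves. These moves connect every fibre of degree at most $D$, by induction on the degree. Indeed, two elements of one class have a triplet in common; after subtracting its unit vector they lie in a fibre of smaller degree, and a path found there can be translated back. Since $g_n\leq D$, we have obtained a Markov basis. An imset whose fibre has degree at most $D$ has entries in $[-D,D]$, so at most $(2D+1)^d$ fibres were used.
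\end{proof}

\section{Programs and their triplets}\label{sec.programs}

From now on assume $n\geq6$ and write
$$
N=\{a,b\}\cup I\cup O,\qquad I=\{1,2,3\},\qquad O=\{o_1,\dots,o_r\},\qquad r=n-5 .
$$
The eight subsets of $I$ will serve as \emph{registers} of a machine, the subsets of $O$ as moments of time, and the variables $a,b$ will store the content of the registers.

Let $V_0,\dots,V_{2^r-1}$ be the \emph{reflected Gray code}, an enumeration of $\Pow(O)$ in which consecutive sets differ in one element. We call $\{V_{t-1},V_t\}$ \emph{step} $t$. Two distinct steps of the same parity are disjoint. The only other property we need is the next one, proved in \S\,\ref{sec.gray}.

\begin{lemma}\label{lem.gray}
Let $M$ be a set of steps, all of the same parity. Then there is a rational function $h:\Pow(O)\to[0,1]$ such that $h(V)\leq h(oV)$ whenever $o\in O\setminus V$, with equality if and only if $\{V,oV\}\in M$.
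\end{lemma}

\begin{definition}[program, instruction, run]
A \emph{program} of length $\tau<2^r$ is specified by
\begin{itemize}
\item at most one elementary triplet over $I$ for every time $t=0,\dots,\tau$, called the \emph{gate} at time $t$;
\item a set of registers \emph{kept} at time $t$, for every $t=1,\dots,\tau$.
\end{itemize}
If $T\subseteq I$ is kept at time $t$, the pair $(t,T)$ is called a \emph{link}. The gates, each taken with its time, and the links form the set $\Omega$ of \emph{instructions}. A \emph{run} is any sequence $x=(x_0,\dots,x_\tau)$ of set functions over $I$.
\end{definition}

To every instruction $\omega$ we assign a linear form $\ell_\omega$ on runs and two elementary triplets $\omega^a,\omega^b$ over $N$. If $\omega$ is the gate $(i,j\sep T)$ at time $t$, put
$$
\ell_\omega(x):=\Delta x_t(i,j\sep T),\qquad
\omega^a:=(i,j\sep aTV_t),\qquad \omega^b:=(i,j\sep bTV_t).
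$$
If $\omega$ is a link $(t,T)$, let $o$ be the element in which $V_{t-1}$ and $V_t$ differ, and let $Z:=T\cup(V_{t-1}\cap V_t)$. Put
$$
\ell_\omega(x):=\pm\bigl(x_t(T)-x_{t-1}(T)\bigr),
$$
with the plus sign if and only if $o\in V_t$, and
$$
(\omega^a,\omega^b):=
\begin{cases}
\bigl((a,o\sep Z),\,(b,o\sep Z)\bigr)&\text{if $t$ is odd,}\\[2pt]
\bigl((a,o\sep bZ),\,(b,o\sep aZ)\bigr)&\text{if $t$ is even.}
\end{cases}
$$
All these triplets are distinct. Their set will be denoted by $\El$.

Every set function $m$ over $N$ defines a run $x^m$ by
$$
x^m_t(T):=m(aTV_t)-m(bTV_t),
$$
and
\begin{equation}\label{eq.diff}
\Delta m(\omega^a)-\Delta m(\omega^b)=\ell_\omega(x^m)\qquad\text{for every }\omega\in\Omega .
\end{equation}
For a gate this is immediate. For a link of either parity, both sides equal $m(aoZ)-m(boZ)-m(aZ)+m(bZ)$.

\section{Correspondence to faces of the imset cone}\label{sec.faces}

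We first show that no triplet outside $\El$ is forced to be tight by the triplets in $\El$. This is the reason for treating odd and even links differently.

\begin{lemma}\label{lem.face}
For every program there is an integer supermodular function $m^*$ such that $\Delta m^*(e)=0$ if and only if $e\in\El$.
\end{lemma}

\begin{proof}
It is enough to find a rational function. We build it from three functions $\varphi,\psi,f$ on $\Pow(I\cup O)$. Below, $T$ ranges over subsets of $I$ and $V$ over subsets of $O$.

For each $T$, let $\varphi_T$ be the function from Lemma~\ref{lem.gray} for the odd steps at which $T$ is kept. Let $\psi_T$ be the function for the even steps at which $T$ is kept. Put
$$
\varphi(TV):=\varphi_T(V)-2\,(3-|T|)^2,\qquad \psi(TV):=\psi_T(V)+2\,|T|^2 .
$$
Adding an element of $I$ increases both functions by at least $2-1>0$. Hence both are monotone, and $\varphi(Z)=\varphi(jZ)$ for $j\notin Z$ holds exactly when $Z$ and $o=j$ come from an odd link. The same is true for $\psi$ and even links. Moreover,
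\begin{equation}\label{eq.curv}
\Delta\varphi(i,j\sep Z)\leq-4+2<0,\qquad \Delta\psi(i,j\sep Z)\geq4-2>0\qquad\text{if } i,j\in I .
\end{equation}

For every gate $(i,j\sep T)$ at a time $t$, mark the two sets $iTV_t$ and $jTV_t$. Let $\chi$ be the indicator of the marked sets and put
$$
f(TV):=|T|^2+3\,|T|\,|V|+3\,|V|^2+\chi(TV).
$$
The polynomial part contributes $2$, $3$ or $6$ to $\Delta f(i,j\sep Z)$, according to whether both, one or none of $i,j$ belong to $I$. The contribution of $\chi$ is at least $-2$, and it equals $-2$ only if both $iZ$ and $jZ$ are marked. For $i,j\in I$ this happens exactly when $(i,j\sep Z)=(i,j\sep TV_t)$ comes from a gate, because there is at most one gate at each time. In that case $Z$ and $ijZ$ are not marked. So $\Delta f=0$ at the triplets that come from gates, and $\Delta f\geq1$ at all other triplets over $I\cup O$.

With large constants $\lambda$ and $C$ define, for $Z\subseteq I\cup O$,
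\begin{gather*}
m^*(aZ)=m^*(bZ):=\lambda f(Z),\\
m^*(Z):=\lambda f(Z)-\varphi(Z),\qquad
m^*(abZ):=\lambda f(Z)+\psi(Z)+C .
\end{gather*}
Every elementary triplet over $N$ occurs in the following list, in which $i,j\in(I\cup O)\setminus Z$:
\begin{align*}
\Delta m^*(a,j\sep Z)=\Delta m^*(b,j\sep Z)&=\varphi(jZ)-\varphi(Z),\\
\Delta m^*(a,j\sep bZ)=\Delta m^*(b,j\sep aZ)&=\psi(jZ)-\psi(Z),\\
\Delta m^*(i,j\sep aZ)=\Delta m^*(i,j\sep bZ)&=\lambda\,\Delta f(i,j\sep Z),\\
\Delta m^*(i,j\sep Z)&=\lambda\,\Delta f(i,j\sep Z)-\Delta\varphi(i,j\sep Z),\\
\Delta m^*(i,j\sep abZ)&=\lambda\,\Delta f(i,j\sep Z)+\Delta\psi(i,j\sep Z),\\
\Delta m^*(a,b\sep Z)&=\psi(Z)-\varphi(Z)+C .
\end{align*}
The first three lines are non-negative, and they vanish exactly at the triplets of odd links, even links and gates, respectively. The next two lines are positive: use \eqref{eq.curv} when $\Delta f(i,j\sep Z)=0$, and the size of $\lambda$ otherwise. The last line is positive for large $C$.
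\end{proof}

Taking the scalar product with $m^*$ gives the following consequence.

\begin{corollary}\label{cor.face}
If $\alpha\in\R^{\El(N)}$ is non-negative and $\langle m^*,A\alpha\rangle=0$, then $\alpha$ vanishes outside $\El$. In particular, the imsets $u_e$, $e\in\El$, generate a face of $\UON$.
\end{corollary}

The second step is to describe the values that integer functions take on $\El$. The \emph{lattice of the program} is
$$
\Lambda:=\{\,(\ell_\omega(x))_{\omega\in\Omega}:\ x\text{ is an integer run}\,\}\subseteq\Z^\Omega .
$$

\begin{lemma}\label{lem.lattice}
Let $y,z\in\Z^\Omega$. An integer set function $m$ with
$$
\Delta m(\omega^b)=y_\omega,\qquad \Delta m(\omega^a)=y_\omega+z_\omega\qquad\text{for all }\omega\in\Omega
$$
exists if and only if $z\in\Lambda$.
\end{lemma}

\begin{proof}
Necessity follows from \eqref{eq.diff}. Conversely, let $z_\omega=\ell_\omega(x)$ for an integer run $x$. We choose the values of $m$ in four stages, with $Z$ ranging over the subsets of $I\cup O$.

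For a gate $\omega$, the number $\Delta m(\omega^b)$ involves four values of the form $m(bZ)$, and different gates involve disjoint quadruples. So integers $m(bZ)$ can be chosen with $\Delta m(\omega^b)=y_\omega$ for all gates. Second, choose integers $m(aZ)$ such that $x^m=x$.

For an odd link, $\Delta m(\omega^b)$ involves two values that are already fixed, together with $m(Z)$ and $m(oZ)$. Different odd links have disjoint pairs $\{Z,oZ\}$. So, third, integers $m(Z)$ can be chosen with $\Delta m(\omega^b)=y_\omega$ for all odd links. Fourth, the values $m(abZ)$ are chosen in the same way for the even links. The required values of $\Delta m(\omega^a)$ now follow from \eqref{eq.diff}.
\end{proof}

\section{The doubling program}\label{sec.doubling}

Assume $n\geq9$ and put
$$
L:=\left\lfloor\frac{2^{n-5}-1}{5}\right\rfloor=(1+o(1))\,\frac{2^n}{160},\qquad\text{so that } L\geq 2 .
$$
Our program has length $5L$. The gate at time $0$ is $(1,2\sep\emptyset)$. It is followed by $L$ rounds, where round $k$ looks as follows.
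$$
\begin{array}{c|c|l}
\text{time}&\text{gate}&\text{registers kept}\\\hline
5k-4&(2,3\sep 1)&\text{all except }123\\
5k-3&(1,3\sep 2)&\text{all except }23\\
5k-2&(1,2\sep 3)&\text{all except }123\\
5k-1&(2,3\sep 1)&\text{all except }13\\
5k&(1,3\sep\emptyset),\ \text{optional}&\text{all}
\end{array}
$$
The gate at time $5k-1$ is denoted by $\omega_k$. The optional gate at time $5k$ is called the \emph{test} $\theta_k$. Let $\Omega_0$ be the set of all instructions other than tests. We shall use two versions of the program:
$$
\Pi_1\text{ with }\Omega=\Omega_0\cup\{\theta_L\},\qquad
\Pi_2\text{ with }\Omega=\Omega_0\cup\{\theta_1,\dots,\theta_L\}.
$$
For $k=0,\dots,L$ put $\xi_k(x):=\Delta x_{5k}(1,3\sep\emptyset)$. Thus $\xi_k$ is the linear form of the test $\theta_k$ when $k\geq1$.

\begin{lemma}\label{lem.double}
\begin{itemize}
\item[(i)] The forms $\xi_0$ and $\ell_\omega$, $\omega\in\Omega_0$, take any prescribed integer values at a suitable integer run. In particular, they are linearly independent.
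\item[(ii)] There are integers $\beta_{k,\omega}$ such that
$$
\xi_k=2^k\,\xi_0+\sum_{\omega\in\Omega_0}\beta_{k,\omega}\,\ell_\omega\qquad\text{for }k=1,\dots,L .
$$
Moreover, $\beta_{L,\omega_k}=-2^{L-k}$ for $k=1,\dots,L$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $x_0$ vanish outside the registers $12$ and $13$, whose values are then the values of the first gate and of $\xi_0$. At every later time, the kept registers are determined by the links. If a register is not kept, it occurs in the gate of that time with coefficient $\pm1$, so it can be set to an integer giving the gate its prescribed value.

For (ii), consider a real run with $\ell_{\omega_k}(x)=y_k$ for all $k$ and with $\ell_\omega(x)=0$ for all other $\omega\in\Omega_0$. The registers $\emptyset,1,2,3,12$ are always kept, so their values do not change in time. Subtracting the same modular function from every $x_t$ changes none of our forms. Thus we may assume that the registers $\emptyset,1,2,3$ hold $0$. By the gate at time $0$, so does the register $12$. Then $\xi_k=x_{5k}(13)$, and the three gates in use have the forms
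$$
x(123)-x(13),\qquad x(123)-x(23),\qquad x(123)-x(13)-x(23).
$$
If round $k$ starts with the value $\xi$ in the register $13$, it successively writes $\xi$ into $123$, then $\xi$ into $23$, then $2\xi$ into $123$, and finally $2\xi-y_k$ into $13$. Hence
\begin{equation}\label{eq.rec}
\xi_k=2\,\xi_{k-1}-y_k .
\end{equation}
Taking $y=0$ shows that $\xi_k-2^k\xi_0$ vanishes wherever all $\ell_\omega$, $\omega\in\Omega_0$, vanish. So it is a linear combination of these forms. The coefficients are integers by (i), and the values of $\beta_{L,\omega_k}$ are read off from \eqref{eq.rec}.
\end{proof}

\begin{corollary}\label{cor.congr}
There is $\gamma\in\Z^\Omega$ with $\gamma_{\theta_L}=1$ and $\gamma_{\omega_k}=2^{L-k}$ for $k=1,\dots,L$ such that the lattice of\/ $\Pi_1$ is
$$
\Lambda=\Bigl\{\,z\in\Z^\Omega:\ \sum_{\omega\in\Omega}\gamma_\omega z_\omega\equiv0\pmod{2^L}\Bigr\}.
$$
\end{corollary}

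\begin{proof}
Put $\gamma_\omega:=-\beta_{L,\omega}$ for $\omega\in\Omega_0$. Then $\sum_\omega\gamma_\omega\ell_\omega=2^L\xi_0$, and the claim follows from Lemma~\ref{lem.double}(i).
\end{proof}

We also need to count the partitions of a power of two into smaller powers of two. For $p\geq1$ let $B(p)$ be the set of non-negative integer vectors $(y_1,\dots,y_p)$ with $\sum_k2^{p-k}y_k=2^p$. Precise asymptotics are classical \cite{Mah40}, but a crude bound is enough here. Any choice of integers $0\leq y_k\leq2^k/p$ for $k<p$ extends to an element of $B(p)$. Therefore
\begin{equation}\label{eq.part}
\log|B(p)|\geq\sum_{k=1}^{p-1}(k-\log p)=(1-o(1))\,\frac{p^2}{2}.
\end{equation}

\section{Irreducible supermodular functions}\label{sec.supermod}

We can now give the first of the main results.

\begin{theorem}\label{thm.supermod}
For $n\geq9$ one has $\kappa_n\geq|B(L)|$. Consequently,
$$
(1-o(1))\,\frac{4^n}{51200}\ \leq\ \log\kappa_n\ \leq\ (1+o(1))\,4^n .
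$$
\end{theorem}

\begin{proof}
Use the program $\Pi_1$ and fix $y\in B(L)$. Define $z\in\Z^\Omega$ by $z_{\omega_k}:=y_k$ and $z_\omega:=0$ for the other instructions. By Corollary~\ref{cor.congr}, $z\in\Lambda$. By Lemma~\ref{lem.lattice} there is an integer function $m$ with
$$
\Delta m(\omega_k^a)=y_k\ \text{ for all }k,\qquad \Delta m(e)=0\ \text{ for all other }e\in\El .
$$
Adding a large multiple of the function $m^*$ from Lemma~\ref{lem.face} makes $m$ supermodular and does not change these values. After standardization, $m$ is a sum $m_1+\dots+m_s$ of irreducible elements of $\KON$.

All numbers $\Delta m_i(e)$ are non-negative. Hence $\Delta m_i$ vanishes on $\El$ except possibly at $\omega_1^a,\dots,\omega_L^a$. By Lemma~\ref{lem.lattice} and Corollary~\ref{cor.congr}, each of the numbers
$$
\sum_{k=1}^L2^{L-k}\,\Delta m_i(\omega_k^a),\qquad i=1,\dots,s,
$$
is a non-negative multiple of $2^L$. These numbers add up to $2^L$, so exactly one of them is non-zero. The corresponding irreducible function satisfies $\Delta m_i(\omega_k^a)=y_k$ for all $k$. Thus different vectors $y$ lead to different irreducible functions.

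The asymptotic bounds follow from \eqref{eq.part} and Lemma~\ref{lem.upper}.
\end{proof}

\begin{remark}
The cone $\KON$ has at most $\binom{E}{d-1}=2^{O(2^n\log n)}$ extreme rays, and each carries exactly one irreducible function. So only a fraction $2^{-\Theta(4^n)}$ of the Hilbert basis is extreme, and no construction of extreme rays could have given the lower bound.
\end{remark}

An \emph{integer polymatroid} on $N$ is a monotone submodular function $\rho:\Pow(N)\to\Z$ with $\rho(\emptyset)=0$.

\begin{corollary}\label{cor.polymatroid}
The number of non-zero integer polymatroids on $n$ elements that are not sums of two non-zero integer polymatroids is $\kappa_n+n=2^{\Theta(4^n)}$.
\end{corollary}

\begin{proof}
Standardized supermodular functions are monotone. Hence, for an integer $m\in\KON$ and a non-negative $c\in\Z^N$, the formula
$$
\rho(S):=m(N)-m(N\setminus S)+\sum_{i\in S}c_i
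$$
defines an integer polymatroid. This additive map is a bijection, with the inverse given by $c_i=\rho(N)-\rho(N\setminus\{i\})$ and $m(S)=\rho(N)-\rho(N\setminus S)-\sum_{i\in S}c_i$. A pair $(m,c)$ is irreducible if and only if one of its components is zero and the other is irreducible.
\end{proof}

Addition of submodular functions corresponds to Minkowski addition of their base polytopes. So $\kappa_n$ is also the number of lattice generalized permutohedra in $\R^n$, up to translation, that are neither points nor Minkowski sums of two lattice polytopes of positive dimension.
\smallskip

There is also a consequence for learning Bayesian networks. The \emph{characteristic imset} of an acyclic directed graph over $N$ is the zero-one vector indexed by the sets $S$ with $|S|\geq2$ whose entry is $1$ if and only if some node of $S$ has all the other nodes of $S$ as parents. Let $\mathsf C\subseteq\R^d$ be the convex hull of these vectors. Cussens, Haws and Studen\'y \cite[\S\,7 and \S\,9]{CHS15} proved that an objective $z\in\R^d$ attains its maximum over $\mathsf C$ at the all-ones vector if and only if the function
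$$
m_z(S):=\sum_{T\subseteq S,\ |T|\geq2}z(T)
$$
is supermodular.

\begin{corollary}\label{cor.tdi}
Every totally dual integral system with an integer coefficient matrix that defines $\mathsf C$ has at least $\kappa_n=2^{\Theta(4^n)}$ inequalities.
\end{corollary}

\begin{proof}
By M\"obius inversion, $z\mapsto m_z$ is a bijection of $\Z^d$. It maps the normal cone of $\mathsf C$ at the all-ones vector onto $\KON$, so this normal cone has $\kappa_n$ irreducible vectors. By total dual integrality, each of them is a non-negative integer combination of the rows that are tight at the all-ones vector. These rows are integer vectors in the normal cone. Hence each irreducible vector is one of the rows.
\end{proof}

\section{Irreducible structural imsets}\label{sec.structural}

The same program gives many irreducible vectors in the dual cone.

\begin{theorem}\label{thm.structural}
For $n\geq9$ there are at least $2^L-1$ irreducible structural imsets that are not combinatorial. Consequently,
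$$
(1-o(1))\,\frac{2^n}{160}\ \leq\ \log\sigma_n\ \leq\ 6\cdot2^n .
$$
\end{theorem}

\begin{proof}
Use $\Pi_1$, take $\gamma$ from Corollary~\ref{cor.congr}, and write $Q:=2^L$ and $\theta:=\theta_L$. For $j=0,\dots,Q-1$ define a vector $\alpha_j$ supported on $\El$ by
$$
\alpha_j(\omega^a):=\{\,j\gamma_\omega/Q\,\},\qquad \alpha_j(\omega^b):=\{-j\gamma_\omega/Q\,\},
$$
where the braces denote the fractional part.

We claim that, for a real vector $\alpha$ supported on $\El$,
\begin{equation}\label{eq.dual}
A\alpha\text{ is an integer vector}\iff\alpha-\alpha_j\text{ is an integer vector for some }j .
\end{equation}
Indeed, $A\alpha$ is an integer vector if and only if $\langle m,A\alpha\rangle\in\Z$ for all integer $m$. By Lemma~\ref{lem.lattice} this means that
$$
\sum_\omega\bigl(\alpha(\omega^a)+\alpha(\omega^b)\bigr)\,y_\omega+\sum_\omega\alpha(\omega^a)\,z_\omega\in\Z
\qquad\text{for all }y\in\Z^\Omega,\ z\in\Lambda .
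$$
The lattice $\Lambda$ is generated by $Q\,\mathbf 1_\theta$ and by the vectors $\mathbf 1_\omega-\gamma_\omega\mathbf 1_\theta$, $\omega\in\Omega_0$, where $\mathbf 1_\omega$ is a unit vector. So the condition says that $\alpha(\theta^a)$ is a multiple of $1/Q$ and that, modulo $1$,
$$
\alpha(\omega^a)\equiv\gamma_\omega\,\alpha(\theta^a),\qquad \alpha(\omega^b)\equiv-\alpha(\omega^a)\qquad\text{for all }\omega .
$$
This proves \eqref{eq.dual}.

If $A\alpha=0$, then \eqref{eq.dual} applies to all real multiples of $\alpha$, which forces $\alpha=0$. Thus the imsets $u_e$, $e\in\El$, are linearly independent. In particular, $w_j:=A\alpha_j$ for $j=1,\dots,Q-1$ are distinct non-zero structural imsets.

Suppose that $w_j=w'+w''$ with structural imsets $w'$ and $w''$. By Corollary~\ref{cor.face}, $w'=A\alpha'$ and $w''=A\alpha''$ with non-negative vectors supported on $\El$. By linear independence $\alpha'+\alpha''=\alpha_j$, so all entries of $\alpha'$ and $\alpha''$ lie in $[0,1)$. By \eqref{eq.dual}, $\alpha'=\alpha_{j'}$ and $\alpha''=\alpha_{j''}$ for some $j',j''$. Since $\gamma_\theta=1$, the sum $\alpha_i(\theta^a)+\alpha_i(\theta^b)$ equals $1$ for $i\neq0$ and $0$ for $i=0$. Hence $j'=0$ or $j''=0$, which shows that $w_j$ is irreducible.

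Finally, by Corollary~\ref{cor.face} and linear independence, $\alpha_j$ is the only non-negative solution of $A\alpha=w_j$. It is not an integer vector, so $w_j$ is not combinatorial. The upper bound is in Lemma~\ref{lem.upper}.
\end{proof}

\section{On Markov bases of elementary imsets}\label{sec.markov}

In this section we use the program $\Pi_2$, whose forms are linearly dependent. Their integer relations form the lattice
$$
\Gamma:=\Bigl\{\,\gamma\in\Z^\Omega:\ \sum_{\omega\in\Omega}\gamma_\omega\ell_\omega=0\Bigr\}.
$$

\begin{lemma}\label{lem.moves}
\begin{itemize}
\item[(i)] The moves supported on $\El$ are exactly the vectors $z_\gamma$, $\gamma\in\Gamma$, given by $z_\gamma(\omega^a)=\gamma_\omega$ and $z_\gamma(\omega^b)=-\gamma_\omega$.
\item[(ii)] The map $\gamma\mapsto(\gamma_{\theta_1},\dots,\gamma_{\theta_L})$ is a bijection from $\Gamma$ onto the set of $c\in\Z^L$ with $\sum_k2^kc_k=0$.
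\end{itemize}
\end{lemma}

\begin{proof}
An integer vector $z$ supported on $\El$ is a move if and only if $\langle m,Az\rangle=0$ for all integer $m$. By Lemma~\ref{lem.lattice} this means that $z(\omega^a)+z(\omega^b)=0$ for all $\omega$ and that $\sum_\omega z(\omega^a)\,\ell_\omega=0$. This is (i).

For (ii), write $c_k=\gamma_{\theta_k}$. By Lemma~\ref{lem.double}(ii),
$$
\sum_{\omega\in\Omega}\gamma_\omega\ell_\omega
=\Bigl(\sum_k2^kc_k\Bigr)\xi_0+\sum_{\omega\in\Omega_0}\Bigl(\gamma_\omega+\sum_k\beta_{k,\omega}\,c_k\Bigr)\ell_\omega .
$$
The forms on the right are linearly independent and the numbers $\beta_{k,\omega}$ are integers, which gives the claim.
\end{proof}

Part (i) says that our face has the relations of a Lawrence lifting. The next proof uses the familiar rigidity of such configurations; see \cite[Theorem~7.1]{Stu96}.

\begin{theorem}\label{thm.markov}
For $n\geq9$, every Markov basis has at least $|B(L-1)|$ elements and contains a move of degree at least $2^{L-1}$. Consequently,
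\begin{gather*}
(1-o(1))\,\frac{4^n}{51200}\ \leq\ \log\mu_n\ \leq\ (1+o(1))\,4^n,\\
(1-o(1))\,\frac{2^n}{160}\ \leq\ \log g_n\ \leq\ (1+o(1))\,2^n .
\end{gather*}
\end{theorem}

\begin{proof}
Consider the vectors $c\in\Z^L$ with
$$
c_L=-1,\qquad c_1,\dots,c_{L-1}\geq0,\qquad \sum_{k<L}2^kc_k=2^L .
$$
The substitution $y_i=c_{L-i}$ shows that there are $|B(L-1)|$ of them. Fix one, let $\gamma\in\Gamma$ correspond to it by Lemma~\ref{lem.moves}(ii), and put $z:=z_\gamma$.

We show that the fibre of $Az^+$ consists of $z^+$ and $z^-$ only. Let $\alpha$ be in this fibre. By Corollary~\ref{cor.face} it is supported on $\El$. So $z^+-\alpha=z_{\gamma'}$ for some $\gamma'\in\Gamma$. The inequalities $\alpha(\omega^a)\geq0$ and $\alpha(\omega^b)\geq0$ read
$$
\gamma'_\omega\leq\max(\gamma_\omega,0),\qquad -\gamma'_\omega\leq\max(-\gamma_\omega,0).
$$
Thus $\gamma'_\omega$ lies between $0$ and $\gamma_\omega$ for every $\omega$. The vector $c'$ corresponding to $\gamma'$ therefore satisfies $c'_L\in\{0,-1\}$ and $0\leq c'_k\leq c_k$ for $k<L$. Since $\sum_k2^kc'_k=0$, we get $c'=0$ in the first case and $c'=c$ in the second. By Lemma~\ref{lem.moves}(ii), $\gamma'=0$ or $\gamma'=\gamma$, that is, $\alpha=z^+$ or $\alpha=z^-$.

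It follows that every Markov basis contains $z$ or $-z$. Different vectors $c$ give different pairs $\{z,-z\}$. The degree of $z$ is $\sum_\omega|\gamma_\omega|\geq c_1$, and we may take $c_1=2^{L-1}$. The asymptotic bounds follow from \eqref{eq.part} and Lemma~\ref{lem.upper}.
\end{proof}

\section{Two small examples}\label{sec.examples}

The first example shows what the triplets of a program look like.

\begin{example}
Let $n=9$, so that $r=4$ and $L=3$. The Gray code begins with
$$
\emptyset,\quad o_1,\quad o_1o_2,\quad o_2,\quad o_2o_3,\quad o_1o_2o_3 .
$$
The register $\{1\}$ is kept at times $1$ and $2$. The first of these links gives the triplets $(a,o_1\sep 1)$ and $(b,o_1\sep 1)$. The second gives $(a,o_2\sep b\,1\,o_1)$ and $(b,o_2\sep a\,1\,o_1)$. The gate at time $2$ gives $(1,3\sep a\,2\,o_1o_2)$ and $(1,3\sep b\,2\,o_1o_2)$. Every round has $4\cdot7+8=36$ links. So $\Pi_1$ has $108$ links and $14$ gates, and its face is a simplicial cone with $244$ generators.
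\end{example}

The second example illustrates the three lower bounds.

\begin{example}
Again let $n=9$. The set $B(3)$ consists of the nine non-negative integer solutions of $4y_1+2y_2+y_3=8$. Each gives its own irreducible supermodular function. The face of $\Pi_1$ contains seven irreducible structural imsets $w_1,\dots,w_7$ that are not combinatorial. For $\Pi_2$, the vectors
$$
c=(4,0,-1),\quad(2,1,-1),\quad(0,2,-1)
$$
give three moves that belong, up to sign, to every Markov basis. These numbers are of course far below the truth for $n=9$; the construction is designed for large $n$.
\end{example}

\section{Conclusions}\label{sec.conclusion}

We have determined the order of growth of the logarithm for the basic integer generating sets connected with supermodular functions and imsets. The Hilbert basis of the supermodular cone has $2^{\Theta(4^n)}$ elements (Theorem~\ref{thm.supermod}), and so has the set of irreducible integer polymatroids (Corollary~\ref{cor.polymatroid}). The Hilbert basis of the imset cone has $2^{\Theta(2^n)}$ elements (Theorem~\ref{thm.structural}). A smallest Markov basis has $2^{\Theta(4^n)}$ elements, and moves of degree $2^{\Theta(2^n)}$ are unavoidable (Theorem~\ref{thm.markov}).

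The common reason is that every program on eight registers of length less than $2^{n-5}$ determines a face of the imset cone (Lemma~\ref{lem.face}), and that the arithmetic of this face is that of the program (Lemma~\ref{lem.lattice}).

Some questions remain. We made no attempt to optimize the constants, and our lower and upper constants are far apart. We do not know whether $4^{-n}\log\kappa_n$ or $2^{-n}\log\sigma_n$ converges, or whether $\log\kappa_n$ and $\log\mu_n$ are asymptotically equal.

\appendix

\section{Monotone functions along the Gray code}\label{sec.gray}

Write $t=\sum_{i=0}^{r-1}t_i2^i$ in binary and put $t_r:=0$. The reflected Gray code \cite[\S\,7.2.1.1]{Knu11} is
$$
V_t:=\{\,o_i:\ 1\leq i\leq r,\ t_{i-1}\neq t_i\,\}.
$$
The digits of $t$ can be recovered from $V_t$, starting with $t_r$. So every subset of $O$ occurs exactly once.

Let $t\geq1$ and let $t_i$ be its lowest non-zero digit. Then $t-1$ and $t$ differ exactly in the digits $0,\dots,i$. Hence $V_{t-1}$ and $V_t$ differ exactly in $o_{i+1}$. If $t$ is odd, this element is $o_1$. If $t$ is even, then $i\geq1$ and $o_i$ is the element with the least index in both sets.

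\begin{proof}[Proof of Lemma~\ref{lem.gray}]
Call a pair $\{V,oV\}$ with $o\notin V$ an \emph{edge}. For each parity we first give a monotone function $h_0$ whose \emph{tight} edges, those on which it is constant, are pairwise disjoint and include all steps of that parity.

For odd steps take $h_0(V):=|V\setminus\{o_1\}|$. The tight edges are those with $o=o_1$.

For even steps put $h_0(\emptyset):=0$. If $V\neq\emptyset$ and $i$ is the least index occurring in $V$, put
$$
h_0(V):=\sum_{o_j\in V,\ j\neq i+1}2^{-j}.
$$
Consider adding an element $o_j\notin V$ to such a set. For $j=i+1$ the value does not change. For $j>i+1$ it increases by $2^{-j}$. For $j<i$ it increases by at least $2^{-j}-2^{-j-1}>0$. It also increases on every edge leaving $\emptyset$. So the tight edges are those that add $o_{i+1}$ to a set with least index $i$. They are pairwise disjoint and include all even steps.

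In either case, increase $h_0$ by a small rational $\varepsilon>0$ at the upper end of every tight edge that is not in $M$. Since the tight edges are disjoint, the edges in $M$ stay tight and the other tight edges become strict. For small $\varepsilon$ all the remaining inequalities stay strict. Finally, divide by a positive rational constant to get values in $[0,1]$.
\end{proof}

\end{document}
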